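# Algebras of Jordan type half without primitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An idempotent of a commutative algebra is an axis of Jordan type half if its eigenspaces multiply as in the Peirce decomposition of a Jordan algebra. The theory of algebras generated by such axes assumes that the axes are primitive, and Cuypers has asked whether this assumption can be dropped.

We prove that two axes always generate a Jordan algebra, whereas algebras generated by three axes are as complicated as commutative algebras in general. Namely, every commutative algebra of at most countable dimension is the common 0-eigenspace of three axes generating a simple algebra. One of these axes is primitive, the other two have 4-dimensional 1-eigenspaces, and the Miyamoto group has order 32.

In the positive direction, we extend the theorem on solid subalgebras to arbitrary axes, and we classify the finite-dimensional simple algebras spanned by axes with commuting Miyamoto involutions. Apart from Jordan algebras, these form three infinite series attached to polar spaces over $\mathbb F_2$, together with finitely many algebras of dimension 10, 16 and 28.

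**MSC classes:** 17A99; 17C27; 20F29; 51A50

## 1 Introduction

Throughout, $\mathbb F$ is a field of characteristic not 2, and algebras are commutative but not necessarily associative. An *axis* of an algebra $A$ is a non-zero idempotent $a$ such that $A=A_1(a)\oplus A_0(a)\oplus A_{1/2}(a)$, where $A_\lambda(a)$ is the $\lambda$-eigenspace of multiplication by $a$, and such that these eigenspaces multiply according to the following fusion law.

| $\ast$ | $1$ | $0$ | $\frac12$ |
|---|---|---|---|
| $1$ | $1$ | | $\frac12$ |
| $0$ | | $0$ | $\frac12$ |
| $\frac12$ | $\frac12$ | $\frac12$ | $1,0$ |

We call $\dim A_1(a)$ the *rank* of $a$. Axes of rank one are *primitive*.

Algebras generated by primitive axes are the algebras of Jordan type half of Hall, Rehren and Shpectorov [HRS]. The standard examples come from Jordan algebras and from the Matsuo algebras of 3-transposition groups, and much is known about the whole class. Two primitive axes generate an algebra of dimension at most 3 [HRS]. Three generate a Jordan algebra of dimension at most 9 [GS], and four generate an algebra of dimension at most 81 [DMRS]. There is always a Frobenius form, that is, a non-zero bilinear form with $(xy,z)=(x,yz)$ [HSS].

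Gorshkov, Shpectorov and Staroletov [GSS] discovered that a generic 2-generated subalgebra is *solid*: all its primitive idempotents are axes of the ambient algebra. They deduced that, in characteristic zero, an algebra with finitely many primitive axes is a factor of a Matsuo algebra. Desmet [D] showed that $\langle\!\langle a,b\rangle\!\rangle$ is solid exactly when the commutator $[L_a,L_b]$ of the multiplication operators is a derivation. He also showed that this holds whenever $(a,b)\ne\frac14$, and that, outside characteristic 3, the algebra is Jordan if it holds for all pairs of generating axes.

All these results use primitivity. From the point of view of Jordan algebras this is an artificial restriction, since there every non-zero idempotent is an axis. Accordingly, the first question on algebras of Jordan type in the recent problem list [GSh] is the following.

**Problem** (Cuypers, [GSh, Problem 4.1]). Is there a theory of algebras with the Jordan type fusion law that does not assume primitivity?

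In this paper axes are not assumed to be primitive. Our main result shows that there can be no classification of the algebras that they generate. This remains true for simple algebras with three generators, bounded rank, a fixed finite Miyamoto group and a positive definite form.

**Theorem 1.** *Let $C$ be an algebra of finite or countable dimension. Then there is a simple non-Jordan algebra $A$, generated by three axes $a$, $b$ and $c$, with the following properties.*

*(a) The ranks of $a$, $b$ and $c$ are $1$, $4$ and $4$, and the Miyamoto group has order $32$.*

*(b) The subalgebra $A_0(a)\cap A_0(b)\cap A_0(c)$ is isomorphic to $C$, and $\dim A=2\dim C+12$.*

*(c) If $C$ has no non-degenerate Frobenius form, then $A$ has no Frobenius form at all. If $\mathbb F=\mathbb R$ and $C$ has a positive definite Frobenius form, then so does $A$.*

In particular, the dimension bound, the Jordan identity and the Frobenius form are all lost for three generators. The simple algebras in Theorem 1 have no polynomial identity in common beyond the consequences of commutativity.

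The number three is best possible.

**Theorem 2.** *Any two axes generate a Jordan algebra.*

Jordan algebras generated by two idempotents were studied by Rowen and Segev [RS]. The point of Theorem 2 is that the Jordan identity is not assumed.

Theorem 2 lets us recover the local part of the theory. Following Desmet's criterion, we call $\langle\!\langle a,b\rangle\!\rangle$ *solid* if $[L_a,L_b]$ is a derivation of $A$. The parameter $(a,b)$ is replaced by a finite set $\Sigma\subset\mathbb F^\times$, the *spectrum* of the pair. It is defined in Section 3 for the pairs that we call semisimple.

**Theorem 3.** *Let $\mathbb F$ be algebraically closed and let $a,b$ be a semisimple pair of axes with spectrum $\Sigma$. Suppose that, for elements of $\Sigma$, the relation $zz'=yy'\neq1$ implies $\{z,z'\}=\{y,y'\}$. Then $\langle\!\langle a,b\rangle\!\rangle$ is solid.*

For primitive axes, a finite automorphism group in characteristic zero forces the Miyamoto involutions $\tau_a$ to be 3-transpositions [GSS]. In general we obtain a bound in terms of the rank.

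**Theorem 4.** *Let $A$ be a finite-dimensional algebra over an algebraically closed field of characteristic zero, and suppose that $\mathrm{Aut}(A)$ is finite. If $a$ is an axis of rank $r$ and $b$ is any axis, then $|\tau_a\tau_b|\le 2\cdot4^r$.*

An algebra generated by primitive axes is spanned by axes, and the construction behind Theorem 1 exploits the failure of this for higher rank. It is therefore natural to consider algebras *spanned* by axes. Here a new source of examples appears, in which polar spaces play the role of Fischer spaces.

Let $\Omega$ be the set of non-zero vectors of a non-degenerate symplectic space over $\mathbb F_2$, or the set of non-zero singular vectors of a non-degenerate quadratic space of plus or minus type. Let $P(\Omega)$ be the algebra with basis $\{1\}\cup\{e_p\mid p\in\Omega\}$, where $1$ is the identity, $e_p^2=1$, and for $p\neq q$
$$
e_pe_q=\begin{cases}e_{p+q},&\text{if } p\perp q,\\ 0,&\text{otherwise.}\end{cases}
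$$

**Theorem 5.** *Let $A$ be a finite-dimensional simple algebra over an algebraically closed field, spanned by a set of axes whose Miyamoto involutions commute. Then one of the following holds:*

*(a) $A$ is a Jordan algebra;*

*(b) $A\cong P(\Omega)$, where $\Omega$ has Witt index at least $3$;*

*(c) $A$ has dimension $10$, $16$ or $28$, and is obtained from $P(\Omega)$, with $\Omega$ of Witt index $2$, by changing the signs of the products along some of the lines $\{p,q,p+q\}$.*

*Conversely, the algebras in (b) and (c) satisfy the hypotheses, and those in (b) are not Jordan.*

We have not classified all simple algebras spanned by axes. Nor does this paper address the conjecture on primitive axes stated in [GSS].

The paper is organised as follows. Section 2 contains the background, including a description of axes by quadratic equations. Sections 3 and 4 treat two and three generators and prove Theorems 2 and 1. Solid subalgebras are the subject of Section 5, and Theorem 4 is proved in Section 6. Section 7 contains the proof of Theorem 5. We finish in Section 8 with examples and open questions.

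## 2 Background

We write $L_x$ for multiplication by $x$, $\langle\!\langle\ \rangle\!\rangle$ for the subalgebra generated by a set, and automorphisms as exponents.

Let $a$ be an axis. The elements of $A_1(a)\oplus A_0(a)$ are called *even* and those of $A_{1/2}(a)$ *odd*. The linear map $\tau_a$ fixing the even elements and negating the odd ones is an automorphism, the *Miyamoto involution* of $a$. The *Miyamoto group* of a set of axes is the group generated by their Miyamoto involutions.

An axis remains an axis, of the same rank, when we adjoin an identity $1$ to $A$. In a unital algebra it is convenient to replace $a$ by $u=2a-1$. Then $u^2=1$, and $L_u$ has eigenvalues $1$, $-1$ and $0$ on $A_1(a)$, $A_0(a)$ and $A_{1/2}(a)$. In particular,
$$
\tau_u:=\tau_a=2L_u^2-1 .
$$
We call an element $u$ with $u^2=1$ a *symmetry* if $\frac12(1+u)$ is an axis or zero.

The fusion law says two things: $\tau_u$ is an automorphism, and the even subalgebra is the direct sum of the algebras $A_1(a)$ and $A_0(a)$. Equivalently, the second condition says that
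$$
u(xy)=(ux)y\qquad\text{for all even }x,y. \tag{2.1}
$$
It is also immediate from the fusion law that $[L_u,L_z]=0$ for every even $z$. This is the *Seress Lemma*.

**Lemma 2.1.** *Let $P$ be an operator with $P^3=P$ on a space with a commutative product. The eigenspaces of $\frac12(1+P)$ multiply according to the fusion law if and only if*
$$
[P,[P,L_x]]=L_{x-P^2x}\qquad\text{for all }x. \tag{2.2}
$$

**Proof:** Let $x$ and $y$ be eigenvectors of $P$ with eigenvalues $\lambda$ and $\mu$. Applied to $y$, (2.2) says that every eigenvalue $\nu$ occurring in $xy$ satisfies $(\nu-\mu)^2=1-\lambda^2$. Thus $\nu=\mu$ if $\lambda=\pm1$, and $\nu=\mu\pm1$ if $\lambda=0$. Since $x$ and $y$ may be interchanged, these conditions are exactly the fusion law. $\Box$

For an element $t$ of a unital algebra, let $Q(t)$ be the linear map
$$
x\mapsto [L_t,[L_t,L_x]]-L_{t^2x-t(tx)} .
$$
It depends quadratically on $t$. Let $Q(\ ,\ )$ be the symmetric bilinear map with $Q(t,t)=Q(t)$.

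**Lemma 2.2.** *An element $u$ with $u^2=1$ is a symmetry if and only if $Q(u)=0$.*

**Proof:** The equation $Q(u)=0$ is (2.2) for $P=L_u$. Applying both sides of (2.2) to $u$ gives $P^3x-Px=Px-P^3x$, so it implies $P^3=P$. Now use Lemma 2.1. $\Box$

The idea of describing axes by equations of low degree, and of evaluating these along a dihedral orbit, is due to Desmet [D], whose equations involve the Frobenius form.

We also use the linearised Jordan identity. Put
$$
j(x,y,z;t)=\big([L_{xy},L_z]+[L_{yz},L_x]+[L_{zx},L_y]\big)t .
$$
In a Jordan algebra $j=0$, and the converse holds outside characteristic 3. Expanding both sides shows that, for $\delta=[L_t,L_z]$,
$$
j(x,y,z;t)-j(x,y,t;z)=\delta(xy)-\delta(x)y-x\delta(y). \tag{2.3}
$$

## 3 Two axes

Let $a$ and $b$ be axes. Adjoin an identity and set $u=2a-1$, $v=2b-1$ and $s=uv$. Define $s^k=L_s^k1$. The following statement implies Theorem 2.

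**Proposition 3.1.** *The algebra $\langle\!\langle 1,a,b\rangle\!\rangle$ is spanned by the elements $s^k$, $s^ku$ and $s^kv$, where $k\ge0$, and*
$$
s^ks^l=s^{k+l},\qquad s^k(s^lu)=s^{k+l}u,\qquad s^k(s^lv)=s^{k+l}v,
$$
$$
(s^ku)(s^lu)=(s^kv)(s^lv)=s^{k+l},\qquad (s^ku)(s^lv)=s^{k+l+1}.
$$
*Hence it is a factor of the Jordan algebra of the bilinear form with Gram matrix $\left(\begin{smallmatrix}1&s\\ s&1\end{smallmatrix}\right)$ over the polynomial ring $\mathbb F[s]$.*

**Proof:** Let $G=\langle\tau_u,\tau_v\rangle$ and let $Z$ be the subalgebra of elements fixed by $G$. The image of $L_u$ is even for $u$, and likewise for $v$. So $s\in Z$, and hence all $s^k$ lie in $Z$.

Let $E$ be the span of the $G$-orbits of $u$ and $v$. The members of these orbits are symmetries whose Miyamoto involutions lie in $G$. By the Seress Lemma,
$$
[L_x,L_z]=0\qquad(x\in E,\ z\in Z). \tag{3.1}
$$
In particular, $s^ku=L_s^ku$ and $s^kv=L_s^kv$. Using $\tau_u=2L_u^2-1$ we get
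$$
(s^kv)^{\tau_u}=2s^{k+1}u-s^kv,\qquad (s^ku)^{\tau_v}=2s^{k+1}v-s^ku .
$$
By induction, all $s^ku$ and $s^kv$ belong to $E$.

Therefore $L_{s^ku}$ commutes with $L_s$, and
$$
(s^ku)(s^lv)=L_s^l\big((s^ku)v\big)=L_s^{k+l}(uv)=s^{k+l+1}.
$$
The same calculation with $u$ or $1$ in place of $v$ gives $(s^ku)(s^lu)=s^{k+l}$ and $(s^ku)s^l=s^{k+l}u$. The formulae for $v$ follow by symmetry. Finally, by (3.1),
$$
s^ks^l=L_{s^k}L_u(s^lu)=L_uL_{s^k}(s^lu)=s^{k+l}. \qquad\Box
$$

Define $u_k$, for $k\in\mathbb Z$, by $u_0=u$, $u_1=v$ and
$$
u_{k+1}+u_{k-1}=2su_k .
$$
Then $u_k^{\tau_u}=u_{-k}$ and $u_k^{\tau_v}=u_{2-k}$. So all $u_k$ are symmetries. For $\rho=\tau_u\tau_v$ we have $u_k^\rho=u_{k+2}$ and $\tau_{u_k}=\tau_u\rho^k$.

**Definition 3.2.** The pair $a,b$ is *semisimple* if there are a finite set $\Sigma\subset\mathbb F^\times$ and non-zero vectors $f_z$, $z\in\Sigma$, such that
$$
u_k=\sum_{z\in\Sigma}z^kf_z\qquad\text{for all }k\in\mathbb Z.
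$$
The set $\Sigma$ is the *spectrum* of the pair.

The functions $k\mapsto z^k$ are linearly independent. Hence $\Sigma$ and the $f_z$ are unique, $\Sigma=\Sigma^{-1}$, and
$$
f_z^{\tau_u}=f_{z^{-1}},\qquad sf_z=\tfrac12(z+z^{-1})f_z .
$$

For primitive axes with $\alpha=(a,b)\neq0,1$, the pair is semisimple over the algebraic closure. Its spectrum is $\{1,\zeta,\zeta^{-1}\}$, where $\zeta+\zeta^{-1}=4\alpha-2$. This is the number $\zeta$ of [GSS].

## 4 Three axes

We build the algebra of Theorem 1 by gluing an auxiliary algebra $M$ to a fixed Jordan algebra. The gluing only changes products that do not involve the three generators.

Let $S$ be the simple Jordan algebra of symmetric $4\times4$ matrices over $\mathbb F$, with product $x\circ y=\frac12(xy+yx)$ and identity $I$. It has the basis $E_i=E_{ii}$ and $X_{ij}=E_{ij}+E_{ji}$, $i<j$. Define a linear map $\theta:S\to S$ by
$$
\theta(X_{14})=X_{14},\qquad\theta(X_{23})=-X_{23},
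$$
with $\theta$ killing the other eight basis elements. Put
$$
\kappa(x,y)=\tfrac12\mathrm{tr}(\theta(x)y)=x_{14}y_{14}-x_{23}y_{23}.
$$

Let $M$ be any algebra with an axis $h$. Choose $n\in M_{1/2}(h)$ and a linear form $\nu$ on $M$ vanishing on $M_1(h)\oplus M_0(h)$. We make $A=S\oplus M$ into an algebra, with $M$ as a subalgebra, by setting
$$
x\cdot y=x\circ y+\kappa(x,y)n,\qquad x\cdot m=\nu(m)\theta(x)\qquad(x,y\in S,\ m\in M).
$$
Let $U=X_{12}+X_{34}$ and $V=X_{13}+X_{24}$ be the permutation matrices of $(12)(34)$ and $(13)(24)$. Set
$$
a=E_1,\qquad b=\tfrac12(I+U)+h,\qquad c=\tfrac12(I+V)+h .
$$

**Lemma 4.1.** *The elements $a$, $b$ and $c$ are axes of $A$. If $h$ is primitive, their ranks are $1$, $4$ and $4$. Their Miyamoto group has order $32$.*

**Proof:** The product of $A$ is the sum of the product of the direct sum of algebras $S\oplus M$ and the map
$$
\Delta(x+m,y+m')=\kappa(x,y)n+\nu(m)\theta(y)+\nu(m')\theta(x).
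$$
In the direct sum, $a$, $b$ and $c$ are axes of the stated ranks. We have $\Delta(t,A)=0$ for $t=a,b,c$, so their multiplication operators are the same in both algebras. It remains to check that $\Delta$ obeys the three fusion laws.

The map $\tau_b$ acts on $S$ as conjugation by $U$. This swaps $X_{14}$ with $X_{23}$ and permutes the other basis elements. So $\tau_b$ anticommutes with $\theta$ and negates $\kappa$. On $M$ it acts as $\tau_h$, which negates $n$ and $\nu$. Thus $\tau_b$ preserves $\Delta$. Moreover, $\Delta$ vanishes on pairs of even elements, because $\kappa$ and $\nu$ do. Hence $b$ is an axis, and the same argument applies to $c$.

The map $\tau_a$ fixes $M$ and acts on $S$ as conjugation by $\mathrm{diag}(-1,1,1,1)$. It commutes with $\theta$ and preserves $\kappa$, so it preserves $\Delta$. We have $A_1(a)=\mathbb Fa$ and $\Delta(a,A)=0$. Also
$$
\Delta(A_0(a),A_0(a))\subseteq\mathbb Fn+\mathbb FX_{23}\subseteq A_0(a).
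$$
Hence $a$ is an axis.

On $S$, the Miyamoto group induces the group of signed permutation matrices over the four-group $\langle U,V\rangle$, taken modulo $\pm I$. This has order 32. The action on $M$ factors through $\langle U,V\rangle$, so the Miyamoto group has order 32 as well. $\Box$

Note that $L_I$ is the projection of $A$ onto $S$ along $M$.

**Lemma 4.2.** *The following hold.*

*(a) If $M=\langle\!\langle h,n\rangle\!\rangle$, then $A=\langle\!\langle a,b,c\rangle\!\rangle$.*

*(b) If $M$ is simple, $n\neq0$ and $\nu\ne0$, then $A$ is simple and not Jordan.*

*(c) $A_0(a)\cap A_0(b)\cap A_0(c)=M_0(h)$.*

**Proof:** (a) The subalgebra $B=\langle\!\langle a,b,c\rangle\!\rangle$ is invariant under $\tau_b$ and $\tau_c$, which are polynomials in $L_b$ and $L_c$. So it contains $E_1,\dots,E_4$ and $I$. Applying $L_I$ to $b$ and $c$ shows that it contains $U$, $V$ and $h$.

Next, $X_{12}=4E_1\cdot(E_2\cdot U)$ lies in $B$, and similarly so do $X_{34}$, $X_{13}$ and $X_{24}$. Finally,
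$$
X_{23}=2X_{12}\cdot X_{13},\qquad X_{14}=2X_{12}\cdot X_{24},\qquad n=X_{14}\cdot X_{14}-E_1-E_4 .
$$
Thus $B$ contains $S$, $h$ and $n$.

(b) An ideal $K$ is invariant under $L_I$, so $K=(K\cap S)\oplus(K\cap M)$. The summands are ideals of $(S,\circ)$ and of $M$. So a non-zero $K$ contains $S$ or $M$. If $S\subseteq K$, then $n\in K$ and hence $M\subseteq K$. If $M\subseteq K$, then $X_{14}\in K$ because $\nu\neq0$, and hence $S\subseteq K$.

The 1-eigenspace $S$ of the idempotent $I$ is not a subalgebra, so $A$ is not Jordan.

(c) The three operators preserve $S$ and $M$, and their common kernel in $M$ is $M_0(h)$. Suppose they kill $x\in S$. Then the first row of $x$ is zero, and $Ux=Vx=-x$ as matrices. Since $\langle U,V\rangle$ is transitive on the rows, $x=0$. $\Box$

We now construct $M$ from a given algebra $C$. Let $z_1,z_2,\dots$ be a finite or countable basis of $C$. Let $N$ be a space with basis $n_0,n_1,n_2,\dots$, consisting of $n_0$ and one vector $n_i$ for each $z_i$. Put $\gamma_{ikl}=1$ if $\{k,l\}=\{0,i\}$ or $k=l=i-1$, and $\gamma_{ikl}=0$ otherwise.

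Let $M=\mathbb Fh\oplus C\oplus N$, with $C$ as a subalgebra and
$$
h^2=h,\qquad hC=0,\qquad hn_k=\tfrac12n_k,
$$
$$
z_in_k=\sum_l\gamma_{ikl}n_l,\qquad n_kn_l=\delta_{kl}h+\sum_i\gamma_{ikl}z_i .
$$
All these sums are finite.

**Lemma 4.3.** *The element $h$ is a primitive axis of $M$, and $M_0(h)=C$. The algebra $M$ is simple and is generated by $h$ and $n_0$.*

**Proof:** The first claim is clear from the definition. For $k\geq0$ and $i\geq1$ we have
$$
n_k^2=h+z_{k+1},\qquad z_in_0=n_i+\delta_{i1}n_0,\qquad n_0n_i=z_i,
$$
where $z_{k+1}$ is read as $0$ if the basis of $C$ has only $k$ elements. The first two formulae produce $z_1,n_1,z_2,n_2,\dots$ in turn from $h$ and $n_0$.

A non-zero ideal $K$ is invariant under $L_h$, so it meets $\mathbb Fh$, $C$ or $N$ non-trivially. If $0\neq z\in K\cap C$, then $0\ne zn_0\in K\cap N$. If $0\neq w\in K\cap N$, then some product $wn_k$ has a non-zero $h$-component. So $h\in K$ in every case. Then $N=hN\subseteq K$ and $z_i=n_0n_i\in K$. $\Box$

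**Proof of Theorem 1:** Take this $M$, let $n=n_0$, and let $\nu(m)$ be half the coefficient of $n_0$ in $m$. Lemmas 4.1–4.3 give everything except part (c).

A Frobenius form on $A$ is symmetric, since $A=A^2$ is commutative. Its radical is an ideal, so it is non-degenerate. The operators $L_I$ and $L_h$ are self-adjoint, diagonalisable and commute, and $C$ is their common kernel. Hence $C$ is an orthogonal summand of $A$, and the form is non-degenerate on $C$.

Now let $C$ be real with a positive definite Frobenius form, and choose the $z_i$ orthonormal. Extend the form to $A$ so that $S$, $\mathbb Fh$, $C$ and $N$ are mutually orthogonal, the $n_k$ are orthonormal, $(h,h)=\frac12$, and $(x,y)=\mathrm{tr}(xy)$ on $S$. Then
$$
(n_kn_l,h)=\tfrac12\delta_{kl}=(n_k,n_lh),\qquad (n_kn_l,z_i)=\gamma_{ikl}=(n_k,n_lz_i),
$$
$$
(x\cdot y,m)=\kappa(x,y)(n,m)=\nu(m)\,\mathrm{tr}(x\theta(y))=(x,y\cdot m).
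$$
On all other triples of basis elements, either both sides of the Frobenius identity vanish, or the triple lies in one of $S$, $C$ and $\mathbb Fh$. So this is a positive definite Frobenius form. $\Box$

## 5 Solid subalgebras

In this section we work with an identity adjoined. The first lemma identifies the derivations that move a symmetry.

**Lemma 5.1.** *Let $u$ be a symmetry and let $w$ be odd for $u$. Then $\delta=[L_w,L_u]$ sends $u$ to $w$. If $Q(u,w)=0$, then $\delta$ is a derivation.*

**Proof:** Put $P=L_u$. Since $uw=0$, we have $\delta u=w$. By (2.2), $[\delta,P]=L_w$. Define
$$
L^*_x=[\delta,L_x]-L_{\delta x}.
$$
These are the multiplication operators of the commutative product $x*y=\delta(xy)-\delta(x)y-x\delta(y)$.

Take the commutator of $\delta$ with both sides of (2.2). We use
$$
\delta(P^2x)=P^2\delta x+w(ux)+u(wx),
$$
and cancel (2.2) for the element $\delta x$. The result is
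$$
2Q(u,w)(x)+[P,[P,L^*_x]]=L^*_{x-P^2x}.
$$
If $Q(u,w)=0$, then Lemma 2.1 shows that $*$ obeys the fusion law for the eigenspaces of $P$. Hence $\tau_u$ preserves $*$. But conjugation by $\tau_u$ negates $\delta$, so $\tau_u$ negates $*$. Therefore $*$ is zero. $\Box$

**Proposition 5.2.** *Let $a,b$ be a semisimple pair of axes. Let $\varphi:\Sigma\to\mathbb F$ satisfy $\varphi(z^{-1})=-\varphi(z)$, and suppose that*
$$
\varphi(z)+\varphi(z')=\varphi(y)+\varphi(y')\qquad\text{whenever } zz'=yy'.
$$
*Then $w=\sum_z\varphi(z)f_z$ is odd for $u$, and $[L_w,L_u]$ is a derivation.*

**Proof:** The element $w$ is odd because $\tau_u$ swaps $f_z$ and $f_{z^{-1}}$. By Lemma 2.2,
$$
0=Q(u_k)=\sum_{z,z'}(zz')^kQ(f_z,f_{z'})
$$
for all $k$. By the linear independence of characters, $\sum_{zz'=\lambda}Q(f_z,f_{z'})=0$ for every $\lambda\in\mathbb F^\times$. Now
$$
2Q(u,w)=\sum_{z,z'}\big(\varphi(z)+\varphi(z')\big)Q(f_z,f_{z'}),
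$$
and the coefficient depends only on $zz'$. So $Q(u,w)=0$, and Lemma 5.1 applies. $\Box$

**Proof of Theorem 3:** Take $\varphi(z)=\frac12(z-z^{-1})$. Then $\varphi(z)+\varphi(z')=0$ when $zz'=1$, and by hypothesis all other relations are trivial. So Proposition 5.2 applies. The element $w=\frac12(u_1-u_{-1})$ is the odd part of $v$. By the Seress Lemma,
$$
[L_w,L_u]=[L_v,L_u]=-4[L_a,L_b]. \qquad\Box
$$

For the spectrum $\{1,\zeta,\zeta^{-1}\}$ of two primitive axes, the hypothesis of Theorem 3 fails only if $\zeta^3=1$ or $\zeta^4=1$. These cases are $(a,b)=\frac14$ and $(a,b)=\frac12$. The second is not a true exception for primitive axes [GSS], but it becomes one in general; see Example 8.3.

The following was proved for primitive axes by Desmet [D]. We include a short proof for arbitrary rank.

**Proposition 5.3.** *Suppose that $\mathrm{char}\,\mathbb F\ne3$, that $A$ is spanned by a set of axes, and that any two of them generate a solid subalgebra. Then $A$ is a Jordan algebra.*

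**Proof:** All $[L_x,L_y]$ are derivations. By (2.3), $j$ is symmetric in its four arguments. It vanishes if one argument is $1$.

Let $u$ be a symmetry. By the Seress Lemma, $j(u,u,x;y)=2[L_{ux},L_u]y=0$. For odd $w$, apply the derivation $[L_w,L_u]$ to this identity to get $j(u,w,x;y)=0$. Hence $j(x,y,z;u)$ depends only on the even parts of $x$, $y$ and $z$, so it is even.

On the other hand, $j(x,y,z;u)$ is the image of $u$ under a derivation. Since $u^2=1$, it is annihilated by $u$, so it is odd. Thus it is zero. As the symmetries and $1$ span the algebra, $j=0$. $\Box$

## 6 Characteristic zero

**Proof of Theorem 4:** The automorphism $\rho=\tau_a\tau_b$ has finite order. So the sequence $u_k$ is periodic, and the pair is semisimple. Let $z_1^{\pm1},\dots,z_m^{\pm1}$ be the elements of $\Sigma$ other than $\pm1$.

The operator $L_s$ is diagonalisable on the span of the $f_z$. By Proposition 3.1, it is therefore diagonalisable on $B=\langle\!\langle1,a,b\rangle\!\rangle$, and its eigenspaces are ideals of $B$. The eigenspace for $\frac12(z_i+z_i^{-1})\ne\pm1$ is a non-zero factor of a simple 3-dimensional spin factor. So the components of $1$, $u$ and $v$ in it are linearly independent.

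This has two consequences. First, $f_{z_i}\neq f_{z_i^{-1}}$. Second, the component of $a$ in this eigenspace is non-zero, and it lies in $A_1(a)$. Thus $m\le r$.

For $z\in\Sigma$ define $\bar z\in\mathbb Z^m$ as follows: $\overline{z_i^{\pm1}}$ is $\pm$ the $i$-th unit vector, and $\overline{\pm1}=0$. With every relation $zz'=yy'$ in $\Sigma$ associate the vector
$$
\bar z+\bar z'-\bar y-\bar y',
$$
which has Euclidean length at most 4.

Suppose that these vectors do not span $\mathbb Q^m$. Then a non-zero rational linear form kills them all. It defines a function $\varphi$ as in Proposition 5.2, for which $w\neq0$. So $A$ has a non-zero derivation. This is impossible, because in characteristic zero the derivations form the Lie algebra of the finite group $\mathrm{Aut}(A)$.

Hence we can choose $m$ independent vectors among them. By Hadamard's inequality, they span a sublattice of index $d\le4^m$ in $\mathbb Z^m$. Every vector $(k_1,\dots,k_m)$ of this sublattice satisfies $\prod z_i^{k_i}=\pm1$. It follows that $z^{2d}=1$ for all $z\in\Sigma$, so $u_{2d}=u_0$. Since $\tau_{u_{2d}}=\tau_u\rho^{2d}$, we conclude that $\rho^{2d}=1$. $\Box$

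## 7 Polar spaces

In this section $\mathbb F$ is algebraically closed.

By a *polar space* we mean a finite non-empty partial linear space $\Omega$ with three points on each line, satisfying two conditions:

- every point is collinear with exactly one or with all points of each line not containing it;
- no point is collinear with all the others.

We write $p\perp q$ if $p$ and $q$ are equal or collinear, and $p+q$ for the third point on a line.

By the theorem of Shult and Seidel [Sh, Se], a polar space either has no lines or is one of the spaces from the introduction. In the latter case it consists of the non-zero (singular) vectors of a non-degenerate symplectic (quadratic) space over $\mathbb F_2$ of Witt index at least 2, and its lines are the triples $\{p,q,p+q\}$ with $p\perp q$.

Given a sign $\varepsilon(\ell)=\pm1$ for each line $\ell$, let $P(\Omega,\varepsilon)$ be the unital algebra with basis $\{1\}\cup\{e_p\mid p\in\Omega\}$ and products
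$$
e_p^2=1,\qquad e_pe_q=\varepsilon(\ell)e_{p+q}\ \text{ if } \ell=\{p,q,p+q\},\qquad e_pe_q=0\ \text{ if } p\not\perp q .
$$
We call $\varepsilon$ a *signing* if any three pairwise collinear points give an associative subalgebra. Equivalently, on every Fano plane all signs can be made positive by replacing some of the $e_p$ by $-e_p$. Such a replacement is called *switching*.

The signings form a group under multiplication. The constant signing gives $P(\Omega)$. If the Witt index is 2, there are no planes and every choice of signs is a signing.

**Lemma 7.1.** *If $\varepsilon$ is a signing, then $P(\Omega,\varepsilon)$ is simple, and the $\pm e_p$ are symmetries with commuting Miyamoto involutions.*

**Proof:** The square of $L_{e_p}$ is the identity on the span of $1$ and the $e_q$ with $q\perp p$, and $L_{e_p}$ kills the other $e_q$. So $L_{e_p}^3=L_{e_p}$, and $\tau_p=2L_{e_p}^2-1$ is diagonal in our basis. It negates none or two of the points on each line, so it is an automorphism.

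It remains to check (2.1) for $x=e_q$ and $y=e_r$, where $q,r\perp p$. If $q\perp r$, it holds by the definition of a signing. If $q\not\perp r$, then also $p+q\not\perp r$, and both sides are zero.

Distinct basis vectors afford distinct characters of the group generated by the $\tau_p$. A non-zero ideal is invariant under this group. So it contains a basis vector, and hence contains $1$. $\Box$

**Lemma 7.2.** *Let $u$, $u'$ and $v$ be symmetries. Suppose that $\tau_u=\tau_{u'}=\tau$ and that $\tau$ commutes with $\tau_v$. Then $\tau_v$ fixes $uu'$.*

**Proof:** Put $m=vv^\tau$, which is even for $\tau$. By Proposition 3.1, with $s=uv$,
$$
uu^{\tau_v}=2s^2-1=m .
$$
Since $\tau$ commutes with $\tau_v$, the element $u^{\tau_v}$ is even. Hence $u^{\tau_v}=u(uu^{\tau_v})=mu$. The element $m$ depends only on $v$ and $\tau$, so also $(u')^{\tau_v}=mu'$.

Now (2.1), applied to $u$ and to $u'$, gives $m^2=(mu)^2=1$ and
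$$
(uu')^{\tau_v}=(mu)(mu')=m^2(uu')=uu' . \qquad\Box
$$

**Proposition 7.3.** *An algebra $A$ as in Theorem 5, of dimension greater than one, is isomorphic to $P(\Omega,\varepsilon)$ for a polar space $\Omega$ and a signing $\varepsilon$.*

**Proof:** Let $G$ be the Miyamoto group of the spanning set, an elementary abelian 2-group. Suppose that $z\in A$ is fixed by $G$. By the Seress Lemma, $L_z$ commutes with all multiplications, so it is a scalar by Schur's Lemma. Hence the fixed subalgebra of $G$ is $\mathbb F1$ if $A$ has an identity, and is zero otherwise.

Let $u$ be the symmetry of one of the spanning axes, with an identity adjoined if necessary, and let $g\in G$. Then $u$ and $u^g$ have the same Miyamoto involution. By Lemma 7.2, $G$ fixes $uu^g$.

If $A$ has no identity, then the fixed element $uu^g-1\in A$ is zero, so $u^g=u(uu^g)=u$. Then $G$ fixes all the spanning axes, which is absurd. So $A$ is unital, and the same argument gives $u^g=\pm u$.

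Thus $A$ is spanned by $1$ and by symmetries that are eigenvectors of $G$. Suppose two of these, $u$ and $u'$, afford the same character. Then $\tau_u$ fixes $u'$ and $uu'\in\mathbb F1$, so $u'=u(uu')=\pm u$. Consequently $A$ has a basis $\{1\}\cup\{e_p\mid p\in\Omega\}$, where $\Omega$ is a set of non-trivial characters of $G$ and $e_p$ is a symmetry affording $p$.

Let $p\ne q$. If $\tau_{e_p}$ negates $e_q$, then $e_pe_q=0$. Otherwise $(e_pe_q)^2=1$ by (2.1). Then $e_pe_q=\pm e_r$, where $r$ is the product of the characters $p$ and $q$. We declare $\{p,q,r\}$ to be a line. By (2.1), the three products along this line have the same sign.

Each $\tau_{e_x}$ is an automorphism, so it negates none or two of the points on a line. No $e_p$ is fixed by $G$, so no point is collinear with all the others. Hence $\Omega$ is a polar space. The signs form a signing, again by (2.1). $\Box$

If $\Omega$ has no lines, then $P(\Omega,\varepsilon)$ is a spin factor. From now on $\Omega$ is symplectic or orthogonal, of Witt index at least 2, and we determine its signings up to switching.

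Let $p\not\perp p'$ and $d\not\perp d'$ be points such that $p$ and $p'$ are collinear with $d$ and $d'$. They generate a *grid*, consisting of the nine points
$$
\begin{matrix} p&d&p+d\\ d'&p'&p'+d'\\ p+d'&p'+d&p+p'+d+d' \end{matrix}
$$
and the six lines given by the rows and columns. The product of the six signs is unchanged by switching. We call the grid *positive* or *negative* accordingly.

A direct calculation gives
$$
j(e_{p'},e_d,e_{d'};e_p)=(e_{p'}e_d)(e_pe_{d'})+(e_{p'}e_{d'})(e_pe_d).
$$
This vanishes exactly when the grid is negative. So an algebra with a positive grid is not Jordan. In particular, $P(\Omega)$ is not Jordan.

There is also a Jordan signing. The tensor products of Pauli matrices are indexed by the vectors of the symplectic space. They square to $1$, and they commute or anticommute according to the form. Those indexed by $\Omega$ span, together with $1$, a Jordan algebra $P(\Omega,\varepsilon_0)$. All grids are negative for $\varepsilon_0$; such a grid is Mermin's square [M].

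Fix points $p\not\perp p'$, and let $\Omega'$ be the set of points collinear with both. It is a space of the same type, with Witt index one less. The points collinear with neither $p$ nor $p'$ have the form $x=t+p+p'$, where $t$ is orthogonal to $p$ and $p'$. Every line not contained in $p^\perp$ or $p'^\perp$ passes through such a point and is of one of two kinds:

- *first kind:* $\{x,\ d+p,\ d+t+p'\}$, where $d\in\Omega'$ and $d\not\perp t$;
- *second kind:* $\{x,\ d,\ x+d\}$, where $d\in\Omega'$ and $d\perp t$.

Lines of the first kind pass through $x$ exactly when $t\neq0$. The case $t=0$ occurs only in symplectic spaces.

**Lemma 7.4.** *If the Witt index is $2$ and all grids are positive, then $\varepsilon$ can be switched to the constant signing.*

**Proof:** Here $\Omega'$ consists of 2, 3 or 5 pairwise non-collinear points, according as $|\Omega|=9$, 15 or 27. Switch at the points $d+p$ and $d+p'$ so that all lines through $p$ or $p'$ are positive.

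If $t\neq0$, then $t=d+d'$ for a unique pair of points of $\Omega'$, and $x$ lies on exactly two lines of the first kind. Both belong to the grid generated by $p,p',d,d'$, so they have the same sign. Switch at $x$ to make them positive.

Two lines of the second kind, $\{x,d,x+d\}$ and $\{x,d',x+d'\}$, lie in the grid generated by $p,x,d,d'$. Its other four lines pass through $p$ or are of the first kind. So these two lines have the same sign.

For $|\Omega|=9$ there are no lines of the second kind. For $|\Omega|=15$ they all pass through $p+p'$, and we switch there if they are negative.

For $|\Omega|=27$ they correspond to the edges of the Petersen graph on the ten points $x$, so they all have the same sign. If it is negative, fix $d\in\Omega'$ and switch at the seven points
$$
d,\qquad d+p,\qquad d+p',\qquad d+d'+p+p'\quad(d'\in\Omega'\setminus\{d\}).
$$
This set meets each line of the second kind once, and every other line in none or two points. $\Box$

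**Lemma 7.5.** *If the Witt index is at least $3$ and $\varepsilon$ is positive on all lines of $\Omega'$, then $\varepsilon$ can be switched to the constant signing.*

**Proof:** Switch so that the lines through $p$ or $p'$ are positive. Associativity in the planes through $p$ and $p'$ then shows that all lines in $p^\perp$ and $p'^\perp$ are positive.

We use the standard fact that, in a non-degenerate polar space of Witt index at least 2, the complement of a geometric hyperplane is connected [CS]. In particular, geometric hyperplanes are maximal subspaces.

Let $x=t+p+p'$ with $t\neq0$. The lines of the first kind on $x$ are indexed by the connected set $\{d\in\Omega'\mid d\not\perp t\}$. Two of them with collinear indices have the form $\{x,y,y'\}$ and $\{x,y+f,y'+f\}$, where $f\in\Omega'$. They lie in a plane, and there
$$
e_{y+f}e_{y'+f}=(e_ye_f)(e_{y'}e_f)=e_ye_{y'} .
$$
So all lines of the first kind on $x$ have the same sign. Switch at $x$ to make them positive.

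Let $\{x,f,x+f\}$ be a line of the second kind with $t\neq0,f$. The hyperplanes $t^\perp$ and $f^\perp$ of $\Omega'$ are distinct, so there is $d\in\Omega'$ with $d\perp f$ and $d\not\perp t$. Put $y=d+p$ and $y'=d+t+p'$. Then
$$
e_xe_f=(e_ye_{y'})e_f=e_y(e_{y'}e_f)=e_ye_{y'+f}=e_{x+f},
$$
so this line is positive.

In the symplectic case there remain the lines $\{x_0,f,x_0+f\}$ through $x_0=p+p'$. For distinct collinear $f,f'\in\Omega'$, we have already shown that $e_{x_0+f'}=e_{x_0+f}e_{f+f'}$. Hence $e_{x_0+f'}e_{f'}=e_{x_0+f}e_f$. Since $\Omega'$ is connected, all these lines have the same sign, and we switch at $x_0$ if necessary. $\Box$

**Proposition 7.6.** *If the Witt index is at least $3$, then every signing can be switched to the constant signing or to $\varepsilon_0$.*

**Proof:** Let $\eta$ be an isometry fixing $p$ and acting trivially on $p^\perp/\langle p\rangle$. Switch $\varepsilon$ so that the lines through $p$ are positive. By associativity in the planes through $p$, every line of $\Omega'$ has the same sign as its image under $\eta$. Lemma 7.5, applied to the product $\varepsilon\varepsilon^\eta$, shows that $\varepsilon^\eta$ is a switching of $\varepsilon$.

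As $p$ varies, these isometries generate the symplectic group, or the commutator subgroup, of index 2, of the orthogonal group [T]. This group is transitive on grids. Indeed, the full isometry group is transitive by Witt's theorem, and the grid generated by $p,p',d,d'$ is preserved by the transvection with centre $p+p'$.

Hence all grids have the same sign. After multiplying $\varepsilon$ by $\varepsilon_0$ if necessary, they are all positive. Now Lemma 7.4, Lemma 7.5 and induction on the Witt index show that $\varepsilon$ can be switched to the constant signing. $\Box$

**Proof of Theorem 5:** If $\dim A=1$, then (a) holds. Otherwise $A\cong P(\Omega,\varepsilon)$ by Proposition 7.3. If $\Omega$ has no lines, then (a) holds. If the Witt index is 2, then $|\Omega|=9$, 15 or 27, and (c) holds. If it is at least 3, then Proposition 7.6 gives (a) or (b).

The converse is Lemma 7.1, together with the observation above that $P(\Omega)$ is not Jordan. $\Box$

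Lemma 7.4, applied to $\varepsilon\varepsilon_0$, also shows that an algebra in case (c) is Jordan exactly when $\varepsilon$ is a switching of $\varepsilon_0$.

## 8 Examples

**Example 8.1.** Let $C$ have basis $y,z$ with $y^2=y$, $yz=\frac12z$ and $z^2=0$. For any Frobenius form on $C$ we have $(y,z)=0$ and $(z,z)=2(y,z^2)=0$, so the form is degenerate. Theorem 1 gives a 16-dimensional simple algebra, generated by three axes, that has no Frobenius form. By [HSS], it is not generated by primitive axes, although one of its three generators is primitive.

**Example 8.2.** Let $J$ and $J'$ be unital Jordan algebras generated by idempotents. The non-zero idempotents $a\otimes1$ and $1\otimes a'$ are axes generating $J\otimes J'$, and any two of them generate a solid subalgebra.

Suppose that $a$ and $a'$ both have the eigenvalue $\frac12$. Then the idempotent $a\otimes a'$ has the eigenvalue $\frac14$. So, outside characteristic 3, the algebra $J\otimes J'$ is not Jordan. Thus "spanned" cannot be replaced by "generated" in Proposition 5.3.

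**Example 8.3.** The smallest algebra $P(\Omega)$ comes from the grid. It has dimension 10 and is spanned by axes of rank 3. The symmetries $e_p$ and $e_{p'}$ generate the same 3-dimensional algebra as two primitive axes with $(a,b)=\frac12$. For $\delta=[L_{e_p},L_{e_{p'}}]$ we have $e_{p+d}e_{p+d'}=0$, but
$$
\delta(e_{p+d})e_{p+d'}+e_{p+d}\,\delta(e_{p+d'})=-2e_{p+p'+d+d'} .
$$
So this subalgebra is not solid.

We end with three questions.

**Question 8.4.** Does an analogue of Theorem 1 hold when all generators have rank at most 2, or when only one generator is not primitive?

**Question 8.5.** Let $A$ be a finite-dimensional simple algebra over an algebraically closed field, spanned by axes. Must $A$ be a Jordan algebra, an algebra generated by primitive axes, or one of the algebras in Theorem 5?

**Question 8.6.** Can the bound in Theorem 4 be made independent of the rank for algebras spanned by axes?

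## References

[CS] A.M. Cohen, E.E. Shult, Affine polar spaces, *Geom. Dedicata* **35** (1990), 43–76.

[D] J. Desmet, Solid lines in axial algebras of Jordan type $\frac12$ and Jordan algebras, arXiv:2403.18808.

[DMRS] T. De Medts, L. Rowen, Y. Segev, Primitive 4-generated axial algebras of Jordan type, arXiv:2301.02509.

[GS] I. Gorshkov, A. Staroletov, On primitive 3-generated axial algebras of Jordan type, *J. Algebra* **563** (2020), 74–99.

[GSh] I. Gorshkov, S. Shpectorov, Axial algebras: questions and conjectures, arXiv:2606.30048.

[GSS] I. Gorshkov, S. Shpectorov, A. Staroletov, Solid subalgebras in algebras of Jordan type half, arXiv:2401.16218.

[HRS] J.I. Hall, F. Rehren, S. Shpectorov, Primitive axial algebras of Jordan type, *J. Algebra* **437** (2015), 79–115.

[HSS] J.I. Hall, Y. Segev, S. Shpectorov, On primitive axial algebras of Jordan type, *Bull. Inst. Math. Acad. Sin. (N.S.)* **13**:4 (2018), 397–409.

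[M] N.D. Mermin, Simple unified form for the major no-hidden-variables theorems, *Phys. Rev. Lett.* **65** (1990), 3373–3376.

[RS] L. Rowen, Y. Segev, Associative and Jordan algebras generated by two idempotents, *Algebr. Represent. Theory* **20** (2017), 1495–1504.

[Se] J.J. Seidel, On two-graphs, and Shult's characterization of symplectic and orthogonal geometries over GF(2), T.H.-Report 73-WSK-02, Eindhoven, 1973.

[Sh] E.E. Shult, Characterizations of certain classes of graphs, *J. Combin. Theory Ser. B* **13** (1972), 142–167.

[T] D.E. Taylor, *The Geometry of the Classical Groups*, Heldermann, Berlin, 1992.
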